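\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof that slices determine weak stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Haller's theorem that a Banach space has $\mathrm{P1}^{(m)}$ exactly when it has $\mathrm{CWO}^{(m)}$, together with its norm-closure version. The proof separates one point from one convex set in a bidual and then applies the hypothesis to a single convex combination of slices. It needs no reduction to finite dimensions and no approximation argument.
\end{abstract}

\maketitle

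\section{Introduction}

Throughout, $X$ is a Banach space over $\mathbb R$ or $\mathbb C$ with closed unit ball $B_X$, and $\overline C$ stands for the norm closure of a set $C\subset X$. The slices of $B_X$ are the sets $\{x\in B_X:\re x^*(x)>1-\alpha\}$, where $x^*\in X^*$ has norm one and $\alpha>0$.

\begin{definition}
Let $m\geq2$, and consider convex combinations $C=\sum_{i=1}^n\lambda_iU_i$ of $n\leq m$ non-empty relatively weakly open sets $U_i\subset B_X$. The space $X$ is said to have
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathrm{CWO}^{(m)}$ if each such $C$ is relatively weakly open in $B_X$;
\item $\overline{\mathrm{CWO}}^{(m)}$ if each point of each such $C$ has a relative weak neighbourhood in $B_X$ which lies in $\overline C$;
\item $\mathrm{P1}^{(m)}$, respectively $\overline{\mathrm{P1}}^{(m)}$, if the requirement in (i), respectively (ii), is met whenever all the $U_i$ are slices.
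\end{enumerate}
The superscript is dropped when the property holds for all $m$.
\end{definition}

Property P1 goes back to Abrahamsen and Lima \cite{AL}, property CWO to \cite{ABHLP}, and $\overline{\mathrm{P1}}$ to Becerra Guerrero and Fern\'andez-Polo \cite{BF}. L\'opez-P\'erez and Medina, who call CWO weak stability of the unit ball, showed that P1 and CWO coincide for $L_1$-preduals and asked about general spaces \cite[Corollary~2.4 and the comment after it]{LM}. Haller \cite[Theorem~2.2]{H} settled the question by proving, for all $m\geq2$, that
\[
\mathrm{P1}^{(m)}\iff\mathrm{CWO}^{(m)}
\qquad\text{and}\qquad
\overline{\mathrm{P1}}^{(m)}\iff\overline{\mathrm{CWO}}^{(m)}.
\]

Our purpose is to simplify the proof of this theorem. The argument in \cite{H} describes the open sets by finitely many normalised functionals and builds a family of slices indexed by a simplex. It applies the hypothesis at each point of a finite net, passes to the whole simplex by a perturbation estimate, and concludes with a lemma on convex sets meeting the positive orthant. We also rely on compactness and separation, but we first pass to a limit and separate only the limit set. The separating functional then specifies the one combination of slices that is needed, and the steps just listed all drop out. In exchange, the proof is indirect and uses an ultrafilter.

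The underlying principle is not new. Weak stability says that the set of decompositions of a point depends lower semicontinuously on that point, a viewpoint used in \cite{LM}. For convex-valued maps with totally bounded range, it is classical that lower semicontinuity can be tested on support functions; we recall this from \cite[Chapter~II]{CV}. Weak-star limits of sequences of convex sets are related to their support functions in \cite{FL}, and our separation step resembles the usual proof of Goldstine's theorem. None of these results is used below.

\section{From slices to relatively weakly open sets}

We need two standard facts about a Banach space $E$, regarded as a subspace of $E^{**}$. First, if $\mathcal F$ is an ultrafilter on a set $M$, then every family $(a_z)_{z\in M}$ in $B_E$ has a weak-star limit along $\mathcal F$ in $E^{**}$. This limit is the functional $f\mapsto\lim_{\mathcal F}f(a_z)$, so it depends linearly on the family. Second, if $u\in E$ lies outside the weak-star closure of a non-empty convex set $L\subset E^{**}$, then the Hahn--Banach theorem gives $f\in E^*$ with $\sup_{\ell\in L}\re\ell(f)<\re f(u)$.

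Note also that, when $X\neq\{0\}$, every non-empty set $\{y\in B_X:\re g(y)>t\}$ with $g\in X^*$ and $t\in\mathbb R$ is a slice. For $g=0$ this set is $B_X$, which is a slice with $\alpha=3$.

\begin{theorem}[Haller]\label{thm:main}
Let $X$ be a real or complex Banach space and let $m\geq2$. Then $X$ has $\mathrm{P1}^{(m)}$ if and only if it has $\mathrm{CWO}^{(m)}$, and $X$ has $\overline{\mathrm{P1}}^{(m)}$ if and only if it has $\overline{\mathrm{CWO}}^{(m)}$.
\end{theorem}

\begin{proof}
Only the forward implications need proof, and we may suppose that $X\neq\{0\}$. Assume $\mathrm{P1}^{(m)}$ or $\overline{\mathrm{P1}}^{(m)}$; following \cite{H}, we call these the exact case and the closure case.

Let $C=\sum_{i=1}^n\lambda_iU_i$ be as in the definition, and let $x\in C$. Give $E=X^n$ the maximum norm and define $T\colon E\to X$ by $T(y_1,\dots,y_n)=\sum_{i=1}^n\lambda_iy_i$. The set $U=U_1\times\dots\times U_n$ is relatively weakly open in $B_E$, and $T(U)=C$. Choose $u=(u_1,\dots,u_n)\in U$ with $Tu=x$.

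In the exact case, put $M=B_X\setminus C$, and let $D_z=\{z\}$ for $z\in M$. In the closure case, put $M=B_X\setminus\overline C$, and for $z\in M$ let $D_z$ be an open ball centred at $z$ which misses $C$. We must show that some relative weak neighbourhood $W$ of $x$ in $B_X$ misses $M$. Suppose that none does. Then the sets $W\cap M$ form a filter base, so they all belong to an ultrafilter $\mathcal F$ on $M$. Put
\[
L=\Big\{w^*\text{-}\lim_{\mathcal F}a_z:\ a_z\in B_E\text{ and }Ta_z\in D_z\text{ for all }z\in M\Big\}\subset E^{**}.
\]
This set is non-empty, since we may take $a_z=(z,\dots,z)$, and it is convex, since every $D_z$ is convex.

Write $U=G\cap B_E$ with $G$ weak-star open in $E^{**}$. As $D_z$ misses $T(U)$, all the points $a_z$ in the definition of $L$ lie outside $G$. Thus the weak-star closed set $E^{**}\setminus G$ contains $L$ but not $u$. By separation, there are $f=(f_1,\dots,f_n)\in E^*$ and $\varepsilon>0$ such that
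\begin{equation}\label{eq:sep}
\re\ell(f)<\re f(u)-n\varepsilon\qquad\text{for all }\ell\in L.
\end{equation}

Consider the slices
\[
S_i=\{y\in B_X:\re f_i(y)>\re f_i(u_i)-\varepsilon\}\qquad(i=1,\dots,n).
\]
Since $u_i\in S_i$, the set $V=\sum_{i=1}^n\lambda_iS_i$ contains $x$. By hypothesis, $x$ has a relative weak neighbourhood $W$ in $B_X$ with $W\subset V$ in the exact case and $W\subset\overline V$ in the closure case. In both cases $V$ meets $D_z$ for every $z\in W\cap M$. For these $z$, choose $a_z\in S_1\times\dots\times S_n$ with $Ta_z\in D_z$, and note that
\[
\re f(a_z)>\re f(u)-n\varepsilon.
\]
For the remaining $z\in M$, put $a_z=(z,\dots,z)$. The weak-star limit $\ell$ of this family belongs to $L$. Because $W\cap M\in\mathcal F$, it satisfies $\re\ell(f)\geq\re f(u)-n\varepsilon$, contrary to \eqref{eq:sep}.
\end{proof}

The reduction to two slices \cite[Corollary~2.3]{H} now follows by the usual induction (compare \cite[Lemma~4.1]{ABHLP}), which we include for completeness.

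\begin{corollary}\label{cor:binary}
For each $m\geq2$, the properties $\mathrm{P1}^{(m)}$, $\mathrm{P1}$, and $\mathrm{CWO}$ are equivalent. So are $\overline{\mathrm{P1}}^{(m)}$, $\overline{\mathrm{P1}}$, and $\overline{\mathrm{CWO}}$.
\end{corollary}

\begin{proof}
The definitions and Theorem~\ref{thm:main} give
\[
\overline{\mathrm{CWO}}\implies\overline{\mathrm{P1}}\implies\overline{\mathrm{P1}}^{(m)}\implies\overline{\mathrm{CWO}}^{(2)}.
\]
To close the cycle, we show that $\overline{\mathrm{CWO}}^{(n)}$ implies $\overline{\mathrm{CWO}}^{(n+1)}$ for $n\geq2$. A convex combination of $n+1$ non-empty relatively weakly open subsets of $B_X$ with positive weights can be written as $C=\lambda U_1+(1-\lambda)C'$, where $C'$ is a convex combination of the last $n$ sets. Let $x=\lambda u_1+(1-\lambda)y$ with $u_1\in U_1$ and $y\in C'$. Applying the hypothesis twice, we find relatively weakly open sets $W',W\subset B_X$ such that
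\[
y\in W'\subset\overline{C'}
\qquad\text{and}\qquad
x\in W\subset\overline{\lambda U_1+(1-\lambda)W'}\subset\overline C.
\]
This proves the second assertion. The same lines with all bars deleted prove the first.
\end{proof}

\begin{remark}
The weak-star versions of Theorem~\ref{thm:main} and Corollary~\ref{cor:binary}, noted in \cite[Remark~2.5]{H}, have the same proofs. If $X=Y^*$, then $E$ is the dual of the $\ell_1$-sum of $n$ copies of $Y$, and one takes the weak-star limits and the set $G$ in $E$ itself. The separating functional then belongs to $Y^n$, so the $S_i$ are weak-star slices.
\end{remark}

\end{document}
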